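\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
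\newcommand{\cX}{\mathcal{X}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

\title{Tame torsion with two primes of bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geqslant 1$ and every squarefree $m$, we construct a genus $g$ curve over $\Q$ whose Jacobian has a tame $m$-torsion field and at most two primes of bad reduction. The curves are fibres of a hypergeometric pencil, selected with the circle method. As an application, $\GSp_{2g}(\F_p)$ is the Galois group of a tame extension of $\Q$ in which at most three finite primes ramify, for all $(g,p)\neq(4,2)$.
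\end{abstract}

\maketitle

\section{Introduction}

A number field is called \emph{tame} if no finite prime is wildly ramified in it. Bisatt and Dokchitser \cite[Theorem 1.1]{BD} proved that for all $g\geqslant1$ and all squarefree $m$, some curve $C/\Q$ of genus $g$ has a tame torsion field $\Q(J_C[m])$. Their curves are specified by congruences, which leave the number of ramified primes uncontrolled. Our first result shows that two primes besides the divisors of $m$ always suffice.

\begin{theorem}[=\ref{twoprimes}]
\label{thmA}
Let $g\geqslant1$ and let $m\geqslant 1$ be squarefree. There are a curve $C/\Q$ of genus $g$ and primes $q_1,q_2\nmid m$ such that $\Q(J_C[m])$ is tame and $J_C$ has good reduction outside $\{q_1,q_2\}$. In particular, $\Q(J_C[m])$ is unramified outside $mq_1q_2$.
\end{theorem}

The odd primes dividing $m$ must ramify, because the torsion field contains $\zeta_m$. Also, $J_C$ has at least one bad prime by the theorem of Fontaine and Abrashkin \cite{Fon,Abr}. So the bound is within one of the best possible, for every $g$ and $m$.

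We work in a pencil of curves with three singular fibres. At two of them the Jacobian tends to an abelian variety with complex multiplication, and these two limits have \emph{disjoint} sets of bad primes. Every prime can therefore be dealt with near one limit or the other. The mechanism is already visible for elliptic curves.

\begin{example}
The curve $E\colon y^2+\mu y=x^3-\nu x$ has discriminant $64\nu^3-27\mu^4$. If $\ell\nmid3\mu$ and $\nu$ is highly divisible by $\ell$, then $E$ is $\ell$-adically close to $y^2+\mu y=x^3$. The latter has good reduction at $\ell$, and its automorphism of order $3$ makes its $\ell$-torsion tame; $E$ inherits both properties. At $\ell=3$ one uses $y^2=x^3-\nu x$ instead. For $(\mu,\nu)=(q_1^2v,q_1^3u)$, only $q_1$ and $q_2$ can be bad provided that
$$64u^3q_1+q_2=27v^4.$$
This is a binary Goldbach problem, and averaging over $v$ makes it tractable.
\end{example}

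Our second result concerns Birch's question \cite[p.~35]{Bir} of whether every finite group is the Galois group of a tame extension of $\Q$. For $\GSp_{2g}(\F_p)$, it was answered by Arias-de-Reyna and Vila when $g=1$, and when $g=2$ and $p\geqslant5$ \cite{AV09,AV11}. The case of odd $p$ and arbitrary $g$ was treated under a Goldbach hypothesis in \cite{BD}, and unconditionally by Bisatt \cite[Theorem 1.3]{Bis}, who notes that his method extends to odd squarefree $m$. These two papers do not bound the number of ramified primes, and their curves are hyperelliptic, which rules out $p=2$ for $g\geqslant3$.

\begin{theorem}[=\ref{igp}, \ref{genus4}]
\label{thmB}
Unless $g=4$ and $m$ is even, the curve in Theorem \ref{thmA} can be chosen with
$$\Gal(\Q(J_C[m])/\Q)\cong\GSp_{2g}(\Z/m\Z).$$
If $g=4$ and $m$ is even, the same holds with the two primes replaced by a set of primes whose size is bounded by an absolute constant.
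\end{theorem}

Thus $\GSp_{2g}(\F_p)$ has a tame realisation with at most three finite ramified primes whenever $(g,p)\ne(4,2)$. We know of no earlier bound independent of $g$ and $p$, even without tameness. The minimal ramification conjecture of Boston and Markin \cite{BM} predicts that one prime is enough if arbitrary Galois extensions are allowed.

For torsion fields, the optimal statement would have a single ramified prime outside $m$; that prime cannot be removed in general (Lemma \ref{lower}). We do not prove this statement unconditionally in every genus. We obtain the following.

\begin{theorem}[=\ref{conditional}, \ref{genus1}]
\label{thmC}
\leavevmode
\begin{enumerate}
\item Under Bunyakovsky's conjecture, Theorem \ref{thmA} and the first assertion of Theorem \ref{thmB} hold with $q_1=q_2$.
\item Unconditionally, for every odd squarefree $m$ there are an elliptic curve $E/\Q$ and a prime $q$ such that $\Q(E[m])$ is tame, is unramified outside $mq$, and has Galois group $\GL_2(\Z/m\Z)$.
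\end{enumerate}
\end{theorem}

\medskip
\noindent\textbf{Layout.}
Theorem \ref{thmA} occupies \S2--5. We isolate the local condition in \S2, study the pencil in \S3, solve the equation in primes in \S4, and combine these in \S5. Theorem \ref{thmB} is proved in \S6 and Theorem \ref{thmC} in \S7.

\begin{remark}
Several ingredients come from earlier work. Deducing tameness from endomorphisms is due to Bisatt \cite{Bis}, and local constancy is used as in \cite{BD}. Our pencil is the hypergeometric family with gamma vector $(a,b,-c,-d)$ of \cite{BCM,RRV}. The principle that high powers in the parameter kill inertia goes back to Beckmann \cite{Bec}. Bary-Soroker and Schlank \cite{BS} bounded the ramification of specialisations using sieves and linear equations in primes, and realised $S_n$ with at most four ramified places. Proposition \ref{goldbach} is a variant of results of Perelli \cite{Per} and Br\"udern--Kawada--Wooley \cite{BKW}.
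\end{remark}

\begin{notation}
Curves are smooth, projective and geometrically connected unless they occur as degenerate fibres. Ramification always refers to finite primes. We write
\par\smallskip\noindent
\begin{tabular}{@{\qquad}ll}
$J_C$ & for the Jacobian of a curve $C$,\\
$\zeta_m$, $\Phi_m$ & for a primitive $m$th root of unity and its minimal polynomial,\\
$\ord_\ell$ & for the $\ell$-adic valuation, with $\ord_\ell\ell=1$,\\
$\ee(\theta)$ & for $\exp(2\pi i\theta)$.
\end{tabular}
\end{notation}

\section{Reduction to a local condition}

In this section $K$ is a finite unramified extension of $\Q_\ell$, with ring of integers $\OK$.

\begin{definition}
An abelian variety $J/K$ is \emph{mild} if it has good reduction and $K(J[\ell])/K$ is tamely ramified. An abelian variety over $\Q$ is \emph{mild at $\ell$} if it is mild over $\Q_\ell$.
\end{definition}

Both conditions may be tested after a finite unramified extension of $K$.

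\begin{lemma}
\label{tame}
Let $m$ be squarefree and let $J/\Q$ be an abelian variety of dimension $g$. Suppose that $J$ is mild at every $\ell\mid m$, and that no prime of bad reduction divides $|\GL_{2g}(\Z/m\Z)|$. Then $\Q(J[m])$ is tame.
\end{lemma}

\begin{proof}
A good prime $\ell\nmid m$ is unramified in $\Q(J[m])$, and a bad prime does not divide its degree. If $\ell\mid m$, then $\Q_\ell(J[m])$ is the compositum of the tame extension $\Q_\ell(J[\ell])$ and the unramified extension $\Q_\ell(J[m/\ell])$.
\end{proof}

\begin{lemma}[cf.\ {\cite[\S3]{Bis}}]
\label{cm}
Let $J/K$ have good reduction. If $J$ has an endomorphism $\sigma$ over $K$ whose characteristic polynomial is separable modulo $\ell$, then $J$ is mild.
\end{lemma}

\begin{proof}
The centraliser of $\sigma$ in the endomorphism ring of the $\F_\ell$-vector space $J[\ell]$ is $\F_\ell[\sigma]$, a product of finite fields. Its unit group has order prime to $\ell$ and contains $\Gal(K(J[\ell])/K)$.
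\end{proof}

\begin{lemma}
\label{open}
Let $\cJ$ be a principally polarised abelian scheme over a $K$-variety $X$.
\begin{enumerate}
\item For each $N\geqslant1$, the isomorphism class of the Galois module $\cJ_x[N]$ is a locally constant function of $x\in X(K)$.
\item The set of $x\in X(K)$ for which $\cJ_x$ is mild is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that an \'etale morphism is a local homeomorphism on $K$-points.

(i) (See also \cite{Kis}.) The scheme of isomorphisms from $\cJ_x[N]\times X$ to $\cJ[N]$ is \'etale over $X$ and has a $K$-point above $x$. Hence it has one above every nearby point.

(ii) By (i), it is enough to show that good reduction is an open condition. Suppose that $\cJ_x$ has good reduction. Take a large $N$ prime to $\ell$, and let $\cM$ be the fine moduli scheme of principally polarised abelian varieties with level $N$ structure. It is quasi-projective over $\Z[1/N]$ by \cite[Theorem 7.9]{MFK}. After an unramified extension of $K$, the finite \'etale cover $Y\to X$ of level $N$ structures on $\cJ$ has a $K$-point $y$ above $x$. Its image in $\cM(K)$ lies in the open subset $\cM(\OK)$. The same is then true on a neighbourhood of $y$, and this maps onto a neighbourhood of $x$.
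\end{proof}

\section{A hypergeometric pencil and its degenerations}

\begin{definition}
A quadruple $(a,b,c,d)$ of positive integers is \emph{admissible} for $g\geqslant1$ if it has one of the following two types.
\begin{itemize}
\item Type I: the entries are odd and pairwise coprime, and $a+b=c+d=2g+2$.
\item Type II: $(a,b,c,d)=(2g+1,\,2,\,2g+2,\,1)$.
\end{itemize}
\end{definition}

Type II exists in every genus and is enough for Theorem \ref{thmA}. Type I is needed for surjectivity modulo $2$.

\begin{lemma}
\label{exist}
A quadruple of type I exists for every $g\notin\{1,2,4\}$.
\end{lemma}

\begin{proof}
Put $h=g+1$, so that $h\notin\{1,2,3,5\}$, and use the following table.
$$
\begin{array}{c|c}
h\bmod 6&(a,b,c,d)\\ \hline
0&(h-1,\ h+1,\ 1,\ 2h-1)\\
\pm1&(h-2,\ h+2,\ h-6,\ h+6)\\
\pm2&(h-1,\ h+1,\ h-3,\ h+3)\\
3&(h-2,\ h+2,\ h-4,\ h+4)
\end{array}
$$
In each row the entries are positive and odd, a prime dividing two of them divides $6$, and at most one of them is a multiple of $3$.
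\end{proof}

\begin{construction}
\label{pencil}
Fix an admissible quadruple and put $n=a+b=c+d$.
\begin{enumerate}
\item Let $\phi(x)=x^a(1-x)^b$, $\psi(y)=y^c(1-y)^d$ and $\tau=a^ab^b/(c^cd^d)$.
\item Let $\cC$ be the normalisation of the surface
$$Z\colon\quad\phi(x)=t\,\psi(y)$$
in $\pp^1\times\pp^1\times\Gm$ over $\Q$. Write $C_t$ for the fibre of $\cC$ above $t\in\Gm$.
\item Let $I_0$ be the set of those of $a,b$ that exceed $2$, and $I_\infty$ the set of those of $c,d$ that exceed $2$. For $*\in\{0,\infty\}$ put
$$e_*=\prod_{k\in I_*}k,\qquad f_*=\prod_{k\in I_*}P_k,\qquad\text{where}\quad P_k=\prod_{j\mid k,\ j>2}\Phi_j .$$
\item Let $D_k$ be the curve with affine equation $z^k=\psi(y)$ if $k\in I_0$, and $z^k=\phi(x)$ if $k\in I_\infty$.
\end{enumerate}
\end{construction}

The pair $(e_0,e_\infty)$ is $(ab,cd)$ in type I and $(2g+1,2g+2)$ in type II. In both types,
\begin{equation}
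\label{numerics}
\gcd(e_0,e_\infty)=1,\qquad\deg f_*=2g,\qquad f_*(T)\mid T^{e_*}-1,\qquad f_*(1)\mid e_*.
\end{equation}
Write $\tau=\alpha/\beta$ in lowest terms. Every prime factor of $\alpha$ divides $e_0$, and every prime factor of $\beta$ divides $e_\infty$.

\begin{lemma}
\label{geometry}
The surface $\cC$ is smooth. The map $\cC\to\Gm$ has exactly one critical point, which is non-degenerate and lies above $\tau$. For $t\neq\tau$, the fibre $C_t$ is a curve of genus $g$.
\end{lemma}

\begin{proof}
Consider the five sections of $Z\to\Gm$ given by $(x,y)\in\{0,1\}^2$ and $(x,y)=(\infty,\infty)$. Extracting roots of units, we see that along each of them $Z$ is \'etale locally the product of $\Gm$ and a plane curve $X^i=Y^j$. So $\cC\to\Gm$ is smooth above these sections. The rest of $Z$ is the graph of $\phi(x)/\psi(y)$ over $(\Aff^1\setminus\{0,1\})^2$. Logarithmic differentiation shows that the only critical point of this function is $(a/n,c/n)$. It is non-degenerate, with value $\tau$.

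For $t\ne\tau$, the fibre $C_t$ is the normalised fibre product of the covers $\phi$ and $t\psi$ of $\pp^1$. Their branch loci are $\{0,\infty,\phi(a/n)\}$ and $\{0,\infty,t\psi(c/n)\}$, which meet only in $0$ and $\infty$. Over an algebraically closed field, the intersection of their Galois closures is therefore totally ramified at $0$ and $\infty$. Its degree divides $\gcd(ab,n)=1$, so $C_t$ is geometrically connected. The Riemann--Hurwitz formula for $x\colon C_t\to\pp^1$ gives
$$2\,\mathrm{genus}(C_t)-2=n-\gcd(a,c)-\gcd(a,d)-\gcd(b,c)-\gcd(b,d),$$
and the right-hand side is $2g-2$ in both types.
\end{proof}

Let $U=\pp^1\setminus\{0,\tau,\infty\}$, and let $\cJ\to U$ be the relative Jacobian, with fibres $J_t$.

\begin{lemma}
\label{fermat}
For $k\in I_0\cup I_\infty$, the Jacobian $J_{D_k}$ has good reduction at every $\ell\nmid k$. The automorphism induced on it by $z\mapsto\zeta_kz$ has characteristic polynomial $P_k$.
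\end{lemma}

\begin{proof}
The equation of $D_k$ is geometrically irreducible, as $\gcd(a,b)=\gcd(c,d)=1$. The Fermat curve $X^k+Y^k=1$ has good reduction at $\ell\nmid k$ and maps onto $D_k$ over $\Q$; for $k\in I_0$ the map is $(y,z)=(X^k,X^cY^d)$, and similarly for $k\in I_\infty$. Good reduction passes to quotients of abelian varieties \cite{ST}, which proves the first claim.

Call the automorphism $\sigma$. For $j\mid k$, the quotient $D_k/\langle\sigma^j\rangle$ is given by the same equation with $j$ in place of $k$. By Riemann--Hurwitz, twice its genus is $j-\gcd(j,2)=\deg P_j$. This is the dimension of the fixed space of $\sigma^j$ on $H_1(D_k(\C),\Q)$. These dimensions determine the multiplicity of each $\Phi_j$ in the characteristic polynomial, and the second claim follows.
\end{proof}

\begin{proposition}
\label{limit}
Let $*\in\{0,\infty\}$. Substitute $t=s^{e_0}$ if $*=0$, and $t=s^{-e_\infty}$ if $*=\infty$.
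\begin{enumerate}
\item The pullback of $\cJ$ extends across $s=0$ to a principally polarised abelian scheme $\cJ^{(*)}$. Its fibre at $s=0$ is isomorphic over $\Q$ to $\prod_{k\in I_*}J_{D_k}$.
\item The local monodromy $h_*$ around $t=*$, acting on $H_1(C_t(\C),\Z)$, satisfies $h_*^{e_*}=1$ and has characteristic polynomial $f_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $*=0$ and write $e=e_0$. For $*=\infty$, exchange $(x,a,b)$ with $(y,c,d)$ and invert $t$.

(i) Let $\cX$ be the minimal regular model of $C_{s^e}$ over $\Q[s]_{(s)}$. If $a\in I_0$, the substitution $x=s^{e/a}z$ gives the affine model
$$z^a(1-s^{e/a}z)^b=\psi(y),$$
whose fibre at $s=0$ is $z^a=\psi(y)$. This defines a discrete valuation of the function field of $\cX$ with uniformiser $s$ and residue field $\Q(D_a)$. If $b\in I_0$, the substitution $1-x=s^{e/b}z$ similarly gives a valuation with residue field $\Q(D_b)$. The two are distinct, since $x$ reduces to $0$ in the first and to $1$ in the second.

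Each $D_k$ has positive genus, so these valuations cannot arise by blowing up closed points of a regular surface. They therefore correspond to components of the special fibre $\cX_0$, of multiplicity one. As there is such a component, Raynaud's theorem \cite[9.5, Theorem 4]{BLR} identifies $\Pic^0(\cX_0)$ with the identity component of the special fibre of the N\'eron model. The pullback map
$$\Pic^0(\cX_0)\longrightarrow\prod_{k\in I_0}J_{D_k}$$
is surjective with connected kernel \cite[9.2]{BLR}. Both sides have dimension $g$, by \eqref{numerics} and Lemma \ref{fermat}. Since the characteristic is zero, the map is an isomorphism. Thus the N\'eron model is an abelian scheme at $s=0$, and the principal polarisation extends to it.

(ii) By (i), we have $h_0^e=1$. Moreover $h_0^{\pm1}$ is conjugate to the action of the deck transformation $(s,x,y)\mapsto(\zeta_es,x,y)$ on the homology of the fibre at $s=0$, where $\zeta_e=\ee(1/e)$. On $D_k$ this transformation multiplies $z$ by the primitive $k$th root of unity $\zeta_e^{-e/k}$. Now apply Lemma \ref{fermat}.
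\end{proof}

By spreading out, there is a positive multiple $M_0$ of $e_0e_\infty$ such that $\cJ$, $\cJ^{(0)}$ and $\cJ^{(\infty)}$ extend to principally polarised abelian schemes over
$$
\Z\Bigl[t,\frac1{M_0\,t(\beta t-\alpha)}\Bigr],\qquad
\Z\Bigl[s,\frac1{M_0(\beta s^{e_0}-\alpha)}\Bigr],\qquad
\Z\Bigl[s,\frac1{M_0(\beta-\alpha s^{e_\infty})}\Bigr],
$$
respectively. We fix such an $M_0$.

\begin{proposition}
\label{local}
Let $\ell$ be a prime. There is an integer $N_\ell\geqslant1$ such that the following hold for all $t\in U(\Q_\ell)$.
\begin{enumerate}
\item Suppose that $\ell\nmid M_0$. Then $J_t$ has good reduction if $t$ and $t-\tau$ are units, or if $\ord_\ell t$ is a positive multiple of $e_0$, or if it is a negative multiple of $e_\infty$.
\item Let $N\geqslant N_\ell$ be an integer. Then $J_t$ is mild if $\ell\nmid e_0$ and $\ord_\ell t=Ne_0$, or if $\ell\nmid e_\infty$ and $\ord_\ell t=-Ne_\infty$.
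\end{enumerate}
\end{proposition}

\begin{proof}
The first case of (i) follows from the choice of $M_0$. In the other cases we have $\ell\nmid e_*$ and $\ord_\ell t=\pm Ne_*$, for the relevant $*$ and some $N\geqslant1$. Let $K$ be obtained from $\Q_\ell$ by adjoining all $e_*$th roots of all units. This is a finite unramified extension, independent of $t$. Then $t=s^{\pm e_*}$ for some $s\in K$ with $\ord_\ell s=N$, and $J_t\cong\cJ^{(*)}_s$ over $K$.

If $\ell\nmid M_0$, then $s$ is an $\OK$-point of the base of the integral model of $\cJ^{(*)}$, which proves (i). For (ii), the fibre of $\cJ^{(*)}$ at $0$ has good reduction and has an automorphism over $K$ with characteristic polynomial $f_*$, by Lemma \ref{fermat} and Proposition \ref{limit}. This polynomial divides $T^{e_*}-1$, so it is separable modulo $\ell$. The fibre is therefore mild by Lemma \ref{cm}. By Lemma \ref{open}, so is $\cJ^{(*)}_s$ for all sufficiently small $s\in K$.
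\end{proof}

\section{An equation in two primes}

\begin{proposition}
\label{goldbach}
Let $k\geqslant2$, let $A,B,R$ be pairwise coprime positive integers, and let $w\in\Z$ satisfy $\gcd(w(B-Aw),R)=1$. Then
$$Aq_1+q_2=Bv^k,\qquad q_1\equiv w\bmod R,\qquad v\equiv1\bmod R$$
has solutions with $v$ a positive integer and $q_1,q_2$ distinct primes, both arbitrarily large.
\end{proposition}

\begin{proof}
Implied constants may depend on $k,A,B,R$. Let $X$ be large and put $P=(X/B)^{1/k}$. With $q$ running over primes, define
\begin{gather*}
S_1(\theta)=\sum_{\substack{q\leqslant X/A\\ q\equiv w\ (R)}}(\log q)\,\ee(Aq\theta),\qquad
S_2(\theta)=\sum_{q\leqslant X}(\log q)\,\ee(q\theta),\\
S_3(\theta)=\sum_{\substack{P/2<v\leqslant P\\ v\equiv1\ (R)}}\ee(-Bv^k\theta).
\end{gather*}
It suffices to show that $\int_{\R/\Z}S_1S_2S_3\,d\theta\gg XP$. Indeed, there are then $\gg XP(\log X)^{-2}$ solutions in these ranges, and only $O(X^{1/2}P)$ of them have $q_1=q_2$ or $\min(q_1,q_2)\leqslant X^{1/2}$.

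Put $L=(\log X)^\kappa$, with $\kappa$ large in terms of $k$. The major arcs consist of the points $\theta=r/j+\eta$ with $1\leqslant r\leqslant j\leqslant L$, $\gcd(r,j)=1$ and $|\eta|\leqslant L/X$. They are disjoint and have total measure $O(L^3/X)$.

\smallskip\noindent\emph{Minor arcs.}
We use Weyl's estimate in the following form \cite[Lemma 4.4]{GT}. If a real polynomial $F$ of degree $k$ with leading coefficient $\lambda$ satisfies $|\sum_{i=1}^{H}\ee(F(i))|\geqslant\delta H$, where $0<\delta<1/2$, then some positive integer $j\ll\delta^{-O_k(1)}$ has $\|j\lambda\|_{\R/\Z}\ll\delta^{-O_k(1)}H^{-k}$.

Apply this to $S_3$, for which $H\asymp P$ and $\lambda=-BR^k\theta$. It shows that $|S_3(\theta)|>P(\log X)^{-2}$ forces $\theta$ into a major arc, once $\kappa$ is large enough. By Cauchy--Schwarz and Parseval, $\int|S_1S_2|\,d\theta\ll X\log X$. So the minor arcs contribute $O(XP/\log X)$.

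\smallskip\noindent\emph{Major arcs.}
Let $x,y,z$ be independent and uniformly distributed in
$$\{x\in\widehat\Z^\times: x\equiv w\bmod R\},\qquad\widehat\Z^\times,\qquad\{z\in\widehat\Z: z\equiv1\bmod R\}.$$
Let $G_1(r/j)$, $G_2(r/j)$, $G_3(r/j)$ be the mean values of $\ee(Axr/j)$, $\ee(yr/j)$, $\ee(-Bz^kr/j)$. Put
$$V(\eta)=\int_0^X\ee(\xi\eta)\,d\xi,\qquad W(\eta)=\int_{P/2}^P\ee(-B\xi^k\eta)\,d\xi,\qquad\rho=\frac1{A\,|(\Z/R\Z)^\times|}.$$
Split the sums into residue classes modulo $jR$. The Siegel--Walfisz theorem and partial summation give, on the major arcs,
\begin{gather*}
S_1=\rho\,G_1(r/j)V(\eta)+O(XL^{-4}),\qquad S_2=G_2(r/j)V(\eta)+O(XL^{-4}),\\
S_3=R^{-1}G_3(r/j)W(\eta)+O(L^2).
\end{gather*}
Let $\sigma(j)$ be the sum of $(G_1G_2G_3)(r/j)$ over $r\in(\Z/j\Z)^\times$. The major arcs then contribute
$$\frac\rho R\,\sum_{j\leqslant L}\sigma(j)\int_{|\eta|\leqslant L/X}V(\eta)^2W(\eta)\,d\eta+o(XP).$$
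Since $|V(\eta)|\leqslant1/|\eta|$ and $|W(\eta)|\leqslant P$, extending the integral to $\R$ changes it by $O(XP/L)$. By Fourier inversion, the integral over $\R$ equals $\int_{P/2}^PB\xi^k\,d\xi\gg XP$.

It remains to treat the sum over $j$. For every $Q\geqslant1$, orthogonality gives
\begin{equation}
\label{prob}
\sum_{j\mid Q}\sigma(j)=Q\cdot\operatorname{Prob}\bigl(Ax+y\equiv Bz^k\bmod Q\bigr),
\end{equation}
so $\sigma$ is multiplicative. It vanishes unless $j$ is squarefree, because $G_2(r/j)$ is a normalised Ramanujan sum. For a prime $\ell\nmid ABR$ and $\ell\nmid r$, we have $G_1(r/\ell)=G_2(r/\ell)=-1/(\ell-1)$, while
$$\sum_{r=1}^{\ell-1}G_3(r/\ell)=\ell\cdot\operatorname{Prob}(\ell\mid z)-1=0.$$
Hence $\sigma(\ell)=0$. For large $X$, the sum over $j\leqslant L$ therefore equals \eqref{prob} with $Q$ the product of the primes dividing $ABR$. This constant is positive: modulo each $\ell\mid Q$ we can take $z=1$ and $y=B-Ax$, with $x=w$ if $\ell\mid R$ and $x=1$ if $\ell\mid AB$.
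\end{proof}

\section{Tame torsion with two bad primes}

\begin{construction}
\label{param}
Fix a squarefree $m$ and an admissible quadruple for $g$.
\begin{enumerate}
\item Let $S$ be the set of primes dividing $mM_0$, and let $N=\max_{\ell\in S}N_\ell$.
\item Let
$$A=\beta\prod_{\ell\in S,\ \ell\nmid e_0}\ell^{Ne_0},\qquad B=\alpha\prod_{\ell\mid e_0}\ell^{Ne_\infty}.$$
These are coprime, and $S$ is the set of primes dividing $AB$.
\item For positive integers $u,v$, let
$$t(u,v)=\tau\,\frac{Au}{Bv^{e_\infty}},\qquad\delta(u,v)=Bv^{e_\infty}-Au.$$
\end{enumerate}
\end{construction}

\begin{lemma}
\label{global}
Suppose that $\gcd(Au,Bv)=\gcd(u,A)=1$, and let $t=t(u,v)$. Then $t\in U(\Q)$, and $J_t$ is mild at every $\ell\in S$. Moreover, $J_t$ has good reduction at every $\ell\nmid\delta(u,v)$ for which $e_0\mid\ord_\ell u$.
\end{lemma}

\begin{proof}
The integers $Au$ and $Bv^{e_\infty}$ are coprime and greater than $1$, so $t\ne\tau$. If $\ell\mid A$, then $\ell\nmid e_0$ and $\ord_\ell t=Ne_0$. If $\ell\mid B$, then $\ell\nmid e_\infty$ by \eqref{numerics}, and $\ord_\ell t=-(N+\ord_\ell v)e_\infty$. In both cases Proposition \ref{local}(ii) applies.

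Now let $\ell\notin S$ satisfy the stated conditions. If $\ell\mid u$, then $\ord_\ell t$ is a positive multiple of $e_0$. If $\ell\mid v$, it is a negative multiple of $e_\infty$. Otherwise both $t$ and $\tau-t=\tau\,\delta(u,v)/(Bv^{e_\infty})$ are units. So Proposition \ref{local}(i) applies.
\end{proof}

We can now prove Theorem \ref{thmA}, which is the case $R=1$ of the following result. The extra congruence will be used in \S6.

\begin{theorem}
\label{twoprimes}
In the setting of Construction \ref{param}, let $R\geqslant1$ have no prime factor in $S$, and let $t_1\in\Z$ satisfy $\gcd(t_1(\beta t_1-\alpha),R)=1$. Then there are primes $q_1,q_2$, both arbitrarily large, and $t\in U(\Q)$ with $t\equiv t_1\bmod R$, such that $\Q(J_t[m])$ is tame and $J_t$ has good reduction outside $\{q_1,q_2\}$.
\end{theorem}

\begin{proof}
Choose an integer $w$ with
\begin{equation}
\label{w}
w\equiv\frac{Bt_1}{A\tau}\bmod R.
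\end{equation}
Then $w$ and $B-Aw\equiv B(\tau-t_1)/\tau$ are units modulo $R$. Apply Proposition \ref{goldbach} with $k=e_\infty$, taking $q_1$ and $q_2$ larger than both $AB$ and $|\GL_{2g}(\Z/m\Z)|$. Put $t=t(q_1,v)$, so that $t\equiv t_1\bmod R$ and $\delta(q_1,v)=q_2$.

A common factor of $Aq_1$ and $Bv$ divides $q_2$, and $q_2\nmid Aq_1$. Hence Lemma \ref{global} applies. It shows that $J_t$ is mild at every $\ell\mid m$ and has good reduction outside $\{q_1,q_2\}$. Tameness follows from Lemma \ref{tame}.
\end{proof}

\section{The tame inverse Galois problem with few ramified primes}

We first determine the monodromy of the pencil, using the following classification.

\begin{theorem}[McLaughlin \cite{McL67,McL69}]
\label{mcl}
Let $G$ be a proper irreducible subgroup of $\Sp_{2g}(\F_p)$ generated by transvections. Then $p=2$, $g\geqslant2$, and $G$ is isomorphic to one of $\mathrm O^\pm_{2g}(\F_2)$, $S_{2g+1}$, $S_{2g+2}$.
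\end{theorem}

\begin{proposition}
\label{monodromy}
Let $m$ be squarefree. Suppose that the quadruple has type I, or that $m$ is odd, or that $g\leqslant2$. Then the image of $\pi_1(U(\C))$ acting on $H_1(C_t(\C),\Z/m\Z)$ is $\Sp_{2g}(\Z/m\Z)$.
\end{proposition}

\begin{proof}
The integral monodromy group $\Gamma\subset\Sp_{2g}(\Z)$ is generated by local monodromies $h_0,h_\tau,h_\infty$ with $h_0h_\tau h_\infty=1$. By Lemma \ref{geometry} and the Picard--Lefschetz formula, $h_\tau=1+\nu$, where $\nu^2=0$ and $\nu$ has rank at most one. Modulo the normal closure of $h_\tau$, the element $h_0=h_\infty^{-1}$ is killed by the coprime integers $e_0$ and $e_\infty$. So $\Gamma$ is generated by the conjugates of $h_\tau$.

Let $p\mid m$, and let $G$ be the image of $\Gamma$ in $\Sp_{2g}(\F_p)$. By \eqref{numerics}, a common root of $f_0$ and $f_\infty$ in $\overline{\F}_p$ would equal $1$, and $p$ would then divide both $e_0$ and $e_\infty$. So $f_0$ and $f_\infty$ are coprime modulo $p$. They are the characteristic polynomials of $h_0$ and $h_0h_\tau=h_\infty^{-1}$. Hence $\nu$ cannot vanish on any non-zero $G$-subquotient of $\F_p^{2g}$. As $\nu$ has rank at most one, $G$ is irreducible and $h_\tau$ is a transvection modulo $p$. (This is the argument of Beukers and Heckman \cite{BH}.)

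By Theorem \ref{mcl}, $G=\Sp_{2g}(\F_p)$ if $p$ is odd or $g=1$. Suppose that $p=2$. In type I, the generators $h_0$ and $h_\infty$ have odd order, so $G$ has no subgroup of index two. This excludes every group listed in Theorem \ref{mcl}.

There remains type II with $g=p=2$. Here $h_0$ has order $5$ in $G$. Since $|\mathrm O_4^+(\F_2)|=72$, $\mathrm O_4^-(\F_2)\cong S_5$ and $S_6\cong\Sp_4(\F_2)$, we only have to exclude $G\cong S_5$. In that case $h_\tau$ would be a transposition, being an involution whose conjugates generate $G$. Every element of order $3$ would then be a product of two transvections, and so would fix a non-zero vector. But $f_\infty=\Phi_3\Phi_6$, so $h_\infty^2$ has order $3$ and fixes no non-zero vector modulo $2$.

Thus $G=\Sp_{2g}(\F_p)$ for every $p\mid m$. Finally, choose $j\equiv1\bmod p$ with $j\equiv0\bmod m/p$. The conjugates of $h_\tau^j=1+j\nu$ generate the direct factor $\Sp_{2g}(\F_p)$ of $\Sp_{2g}(\Z/m\Z)$, so the image contains every factor.
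\end{proof}

The next lemma is a standard consequence of Hilbert's irreducibility theorem.

\begin{lemma}
\label{hilbert}
Let $\Delta\in\Z[X_1,\dots,X_r]$ be non-zero. Let $\mathcal A$ be a principally polarised abelian scheme of dimension $g$ over $\Z[X_1,\dots,X_r,1/\Delta]$, whose mod $m$ monodromy group over $\C$ is $\Sp_{2g}(\Z/m\Z)$. Let $S$ be a finite set of primes.

There are $R>1$ with no prime factor in $S$ and $\mathbf x_1\in\Z^r$ with $\gcd(\Delta(\mathbf x_1),R)=1$, such that
$$\Gal(\Q(\mathcal A_{\mathbf x}[m])/\Q)\cong\GSp_{2g}(\Z/m\Z)$$
for all $\mathbf x\in\Q^r$ with $\mathbf x\equiv\mathbf x_1\bmod R$.
\end{lemma}

\begin{proof}
The multiplier of the mod $m$ representation is the cyclotomic character, so the monodromy group over $\Q$ is $\GSp_{2g}(\Z/m\Z)$. By Hilbert's theorem, some $\mathbf x_1\in\Z^r$ with $\Delta(\mathbf x_1)\ne0$ has this Galois group. By Chebotarev's theorem, each conjugacy class is the Frobenius class of a prime that lies outside $S$ and does not divide $m\Delta(\mathbf x_1)$. Let $R$ be the product of one such prime for each class.

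If $\mathbf x\equiv\mathbf x_1\bmod R$, then $\mathcal A_{\mathbf x}$ and $\mathcal A_{\mathbf x_1}$ have the same polarised reduction at these primes. So the Galois image at $\mathbf x$ meets every conjugacy class, which no proper subgroup of a finite group does.
\end{proof}

\begin{theorem}
\label{igp}
Let $g\geqslant1$ and let $m$ be squarefree, with $m$ odd if $g=4$. There is a curve $C/\Q$ of genus $g$ such that $\Q(J_C[m])$ is tame with Galois group $\GSp_{2g}(\Z/m\Z)$, and $J_C$ has good reduction outside two primes, neither of which divides $m$.
\end{theorem}

\begin{proof}
Take a quadruple of type I if $g\notin\{1,2,4\}$ (Lemma \ref{exist}), and of type II otherwise. By Proposition \ref{monodromy}, Lemma \ref{hilbert} applies to $\cJ$ with $\Delta=M_0\,t(\beta t-\alpha)$ and with $S$ as in Construction \ref{param}. It provides a class $t_1\bmod R$, to which we apply Theorem \ref{twoprimes}.
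\end{proof}

There is no quadruple of type I for $g=4$. In this one genus, a sieve on the family of all canonical curves gives a bound independent of $m$.

\begin{proposition}
\label{genus4}
There is an absolute constant $c_0$ with the following property. For every squarefree $m$ there is a curve $C/\Q$ of genus $4$ such that $\Q(J_C[m])$ is tame with Galois group $\GSp_8(\Z/m\Z)$, and $J_C$ has at most $c_0$ bad primes, none of which divides $m$.
\end{proposition}

\begin{proof}
Let $Y\subset\Aff^{30}$ parametrise the pairs of a quadratic and a cubic form that cut out a smooth curve in $\pp^3$. Fix a non-zero integral polynomial $\Delta$ on $\Aff^{30}$ such that the universal intersection is a smooth curve over $\Z[X_1,\dots,X_{30},1/\Delta]$. Over any field of characteristic zero, the points of $Y$ give exactly the non-hyperelliptic curves of genus $4$. The map from $Y$ to the moduli stack of curves is smooth, and its non-empty fibres are geometrically connected. Hence $\pi_1(Y(\C))$ surjects onto the mapping class group, and so onto $\Sp_8(\Z)$. This remains true after removing the locus $\Delta=0$.

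For each prime $\ell$, Proposition \ref{local}(ii) gives a genus $4$ curve over $\Q_\ell$ with mild Jacobian. The scheme of tricanonically embedded curves of genus $4$ is smooth and geometrically irreducible \cite{DM}, so Lemma \ref{open} gives a non-hyperelliptic such curve. After scaling and another use of Lemma \ref{open}, there is a non-empty open subset of $\Z_\ell^{30}$ on which $\Delta\neq0$ and the Jacobian is mild.

Let $S$ consist of the primes dividing $m\,|\GL_8(\Z/m\Z)|$ and those dividing every value of $\Delta$ on $\Z^{30}$. By Lemma \ref{hilbert} and the Chinese remainder theorem, there is a class $\mathbf x_0+M\Z^{30}$ on which the Galois group is $\GSp_8(\Z/m\Z)$ and the Jacobian is mild at every $\ell\in S$. We may assume that $M$ is divisible by every $\ell\in S$, that $\ord_\ell\Delta$ is constant on the class for each $\ell\mid M$, and that $\gamma=\prod_{\ell\mid M}\ell^{\ord_\ell\Delta(\mathbf x_0)}$ divides $M$.

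Choose $\mathbf y\in\Z^{30}$ such that $\ell\nmid\Delta(\mathbf x_0+M\mathbf y)$ for each prime $\ell\nmid M$ dividing $\Delta(\mathbf x_0)$. Then $F(z)=\gamma^{-1}\Delta(\mathbf x_0+Mz\mathbf y)$ lies in $\Z[z]$ and has no fixed prime divisor. Such a polynomial takes a non-zero value whose number of prime divisors is bounded in terms of its degree alone \cite[Theorems 9.7 and 10.4]{HR}. Here $\deg F\leqslant\deg\Delta$, which does not depend on $m$. The bad primes of the corresponding Jacobian divide this value, and Lemma \ref{tame} gives tameness.
\end{proof}

\section{One auxiliary prime}

In no genus can all the ramified primes outside $m$ be removed for every $m$.

\begin{lemma}
\label{lower}
For $g\geqslant1$ and $p\in\{2,3\}$, no tame extension of $\Q$ with Galois group $\GSp_{2g}(\F_p)$ is unramified outside $p$.
\end{lemma}

\begin{proof}
Such a field would have degree $r\geqslant6$ and root discriminant less than $p$. Minkowski's lower bound for the root discriminant is $\frac\pi4(r^r/r!)^{2/r}$, which exceeds $3$ for $r\geqslant6$.
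\end{proof}

\begin{conj}[Bunyakovsky]
\label{bun}
A non-constant irreducible polynomial in $\Z[z]$ with positive leading coefficient and no fixed prime divisor is prime at infinitely many positive integers.
\end{conj}

\begin{theorem}
\label{conditional}
Assume Conjecture \ref{bun}. Then Theorems \ref{twoprimes} and \ref{igp} hold with $q_1=q_2$.
\end{theorem}

\begin{proof}
It is enough to treat Theorem \ref{twoprimes}. Let $w$ be as in \eqref{w}. Since $\gcd(e_0,e_\infty)=1$, there are positive integers $u_1,v_1$ prime to $R$ with $u_1^{e_0}\equiv wv_1^{e_\infty}\bmod R$. By Dirichlet's theorem we may take $u_1$ to be a prime outside $S$. Put $v=v_1+Rz$ and
$$F(z)=\delta(u_1^{e_0},v)=Bv^{e_\infty}-Au_1^{e_0}.$$
As a polynomial in $v$, this has roots of $u_1$-adic valuation $e_0/e_\infty$, so it is irreducible over $\Q$. It has no fixed prime divisor $\ell$. Indeed, if $\ell\mid R$, then $F\equiv v_1^{e_\infty}(B-Aw)\not\equiv0\bmod\ell$. If $\ell\nmid R$, take $v\equiv1\bmod\ell$ when $\ell\mid Au_1$, and $v\equiv0\bmod\ell$ otherwise.

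Choose $z$ so that $q=F(z)$ is a large prime, and put $t=t(u_1^{e_0},v)$. Then $t\equiv t_1\bmod R$ and $\gcd(Au_1,Bv)=1$. By Lemma \ref{global}, $J_t$ is mild at every $\ell\in S$ and has good reduction outside $q$. Lemma \ref{tame} completes the proof.
\end{proof}

In genus one we can avoid the conjecture by using a pencil whose three singular fibres are Galois conjugate. Such elliptic curves, attached to binary cubic forms, are familiar as Frey curves \cite{BeD}. The analytic input is the following.

\begin{theorem}[Heath-Brown--Moroz \cite{HM}]
\label{hm}
An irreducible integral binary cubic form takes infinitely many prime values on any congruence class in $\Z^2$ on which it has no fixed prime divisor.
\end{theorem}

\begin{theorem}
\label{genus1}
Let $m$ be odd and squarefree. There are arbitrarily large primes $q$ for which some elliptic curve $E/\Q$ has $\Q(E[m])$ tame and unramified outside $mq$, with Galois group $\GL_2(\Z/m\Z)$.
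\end{theorem}

\begin{proof}
Choose a multiple $D$ of $2m$ for which $f=x^3+x^2+D$ is irreducible, with roots $\theta_1,\theta_2,\theta_3$. Let $S$ be the set of primes dividing $\disc f=-D(4+27D)$. Modulo $\ell\in S$, the polynomial $f$ has a repeated root but no triple root. It therefore has a simple root in $\F_\ell$, and hence a root in $\Q_\ell$.

Put $\xi_i=u\theta_i+v\theta_i^2$, and define
$$E_{u,v}\colon y^2=\prod_{i=1}^3(x-\xi_i),\qquad F(u,v)=\prod_{i=1}^3\bigl(u-(1+\theta_i)v\bigr).$$
Both have integer coefficients, and $F$ is irreducible. For $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}
\label{diff}
\xi_i-\xi_j=(\theta_i-\theta_j)\bigl(u-(1+\theta_k)v\bigr).
\end{equation}
So $E_{u,v}$ has discriminant $16\disc(f)F(u,v)^2$. By \eqref{diff}, the linear forms $\xi_2-\xi_1$ and $\xi_3-\xi_1$ are independent. Over $\C$ the family thus contains the Legendre family, whose monodromy modulo the odd integer $m$ is $\SL_2(\Z/m\Z)$. Hence Lemma \ref{hilbert} applies.

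Let $\ell\in S$, and say $\theta_3\in\Q_\ell$. On the line $(u,v)=(1+\theta_3+z,1)$, the $j$-invariant has a double pole at $z=0$, by \eqref{diff}. For small $z\neq0$, the curve is therefore a quadratic twist of a Tate curve with parameter $\lambda z^2(1+O(z))$, where $\lambda\in\Q_\ell^\times$ is fixed. This parameter is an $m$th power if $z=\lambda^{(m-1)/2}\ell^{mi}$ with $i$ large. Multiplying $(u,v)$ by a scalar twists the curve by that scalar. So for some $(u,v)\in\Z_\ell^2$, the curve $E_{u,v}$ is a Tate curve whose parameter is an $m$th power. As in \cite[Example 1.2]{BD}, this gives
\begin{equation}
\label{split}
\Q_\ell(E_{u,v}[m])=\Q_\ell(\zeta_m).
\end{equation}

By Lemmas \ref{open}(i) and \ref{hilbert}, there is a class $\mathbf x_0+M\Z^2$ on which \eqref{split} holds for all $\ell\in S$ and the Galois group is $\GL_2(\Z/m\Z)$. Here the primes dividing $M$ are those of $S$ together with primes not dividing $F(\mathbf x_0)$. Replacing $M$ by a power, we may assume that $\ord_\ell F$ is constant on the class for each $\ell\mid M$, and that $\gamma=\prod_{\ell\in S}\ell^{\ord_\ell F(\mathbf x_0)}$ divides $M$.

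Then $F/\gamma$ is an integral cubic form on the lattice $\Lambda=\Z\mathbf x_0+M\Z^2$. Its values on $\mathbf x_0+M\Lambda$ are prime to $M$. For $\ell\nmid M$, this class contains a point congruent to $(1,0)$ modulo $\ell$, where $F\equiv1$. So Theorem \ref{hm} gives points $(u,v)$ in the class with $F(u,v)=\gamma q$, for arbitrarily large primes $q$.

The curve $E=E_{u,v}$ has good reduction outside $S\cup\{q\}$. By \eqref{split}, the field $\Q(E[m])$ is tame at each $\ell\in S$, and unramified there unless $\ell\mid m$. It is tame at $q$ as soon as $q>|\GL_2(\Z/m\Z)|$.
\end{proof}

\end{document}
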